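\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\RR{\mathbb{R}}

\begin{document}

\title{On non-symmetric local forms in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quasi-regular, local, positivity preserving closed forms on $L^2(I,m)$, where $I$ is an interval and $m$ is any $\sigma$-finite measure. Neither symmetry nor the Markov property is assumed. Such a form splits into a multiplication part and at most countably many effective intervals. On each interval it becomes, after a shift, a change of scale and a change of gauge, the inner product of $H^1$ plus $\frac12\int c\,(f'g-fg')$. The parameters are unique, the conditions on them are explicit, necessary and sufficient, and the sector constant is computed exactly. The form is regular precisely when its domain contains a strictly positive continuous function. We deduce a complete list of the regular and the quasi-regular local semi-Dirichlet forms on an interval. The regular symmetric case is the representation theorem of Li and Ying.
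\end{abstract}

\maketitle
\tableofcontents

\section{Background and introduction}

A Dirichlet form is the energy of a Markov process, and locality of the form expresses continuity of the paths. On an interval one may therefore hope to list all local forms, much as diffusions are listed by scale and speed in \cite{IM74}. For regular symmetric Dirichlet forms the list is known. The irreducible case is due to Fang, He and Ying \cite{FHY10} and to Fukushima \cite{F10}. Li and Ying \cite[Theorems 2.1 and 4.1]{LY19} removed irreducibility. They proved that, for a fully supported Radon measure, these forms correspond to a countable family of disjoint \emph{effective intervals}, an adapted scale function on each, and a killing measure.

That theorem has since been applied to regular subspaces \cite{LSY18}, and the theory has been extended to discontinuous scales \cite{L23}. Closest to our subject, Li \cite{L21} found out which one-dimensional diffusions without killing inside are symmetrizable, and represented their symmetric Dirichlet forms for $\sigma$-finite measures. The forms in all these papers are symmetric and Markovian. The general theory needs neither property. Semi-Dirichlet forms \cite{MOR95,O13} produce Markov processes without symmetry, and positivity preserving forms \cite{MR95} also cover Schr\"odinger operators and the adjoints of Markov generators. Structure formulas for semi-Dirichlet forms can be found in \cite{SZ13} and the work cited there, and accretivity of a given differential expression is treated in \cite{MV18}. As far as we know, however, these larger classes of forms have not been classified on an interval.

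We classify them here. Theorem~\ref{THM1} removes from the theorem of Li and Ying the symmetry, the Markov property, and the assumptions that $m$ is Radon and fully supported, and it weakens regularity to quasi-regularity. It is a bijective parametrization, in which closedness and the sector condition reduce to the uniform local bound \eqref{EQunif}. Theorem~\ref{THM2} picks out the regular forms. Theorem~\ref{THM3} picks out the semi-Dirichlet forms: they are the symmetric ones plus a drift which satisfies a Hardy inequality. The sector condition is assumed throughout, so processes such as uniform motion are outside our scope.

The proof in \cite{LY19} rests on the classification of points for the associated diffusion. Here there is no process to start from, and we use neither that classification nor the results of \cite{LY19}. We show instead that the point evaluations which are continuous on the form domain have multiplicative correlations. This is the Hilbert space version of two classical facts: local energies belong to Gaussian Markov fields \cite{D80}, and Gaussian Markov processes are rescaled time changes of a single process \cite{MM65}. For operators on continuous functions, reduction by scale and gauge goes back to Feller \cite{F58}. The oscillating test functions in Lemma~\ref{LManti}(1) are the device behind the one-dimensional accretivity criterion of Maz'ya and Verbitsky \cite[\S2.4]{MV18}.

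The representation is stated and proved in \S\ref{SEC2}. Regularity is the subject of \S\ref{SEC3}. In \S\ref{SEC4} we treat semi-Dirichlet forms and recover the theorem of Li and Ying.

\subsection*{Notations}
Functions are real, and $u^\pm=(\pm u)\vee0$. We write $\langle a,b\rangle$ for an interval with unspecified endpoint inclusion. A \emph{scale function} is a real valued, continuous, strictly increasing function on an interval. The indicators of $(-\infty,x)$ and $(x,\infty)$ are $1_{<x}$ and $1_{>x}$. Local properties and compact supports on an interval $J$ refer to the compact subsets of $J$, which may contain an endpoint that lies in $J$. The compactly supported elements of $H^1(J)$ form $H^1_c(J)$. The inner product of $L^2(I,m)$ is $(\cdot,\cdot)$, and $\EE_\alpha=\EE+\alpha(\cdot,\cdot)$.

\section{Representations of one-dimensional local forms}\label{SEC2}

Let $I$ be a non-degenerate interval and $m$ a $\sigma$-finite Borel measure on $I$. Let $\EE$ be a bilinear form on a dense subspace $\FF$ of $L^2(I,m)$. We call $\alpha\in\RR$ \emph{admissible} if $\|u\|:=\EE_\alpha(u,u)^{1/2}$ is a complete norm on $\FF$, it dominates a positive multiple of the $L^2$-norm, and the \emph{sector constant}
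\[
K_\alpha:=\sup\big\{\tfrac12|\EE(u,v)-\EE(v,u)|:\ \|u\|,\|v\|\le1\big\}
\]
is finite. The form is \emph{closed} if some $\alpha$ is admissible. All larger numbers are then admissible and give equivalent norms. A closed form is
\begin{itemize}
\item \emph{positivity preserving} if $u^+\in\FF$ and $\EE(u^+,u^-)\le0$ for all $u\in\FF$;
\item a \emph{semi-Dirichlet form} if $u\wedge a\in\FF$ and $\EE(u\wedge a,u-u\wedge a)\ge0$ for all $u\in\FF$ and $a\ge0$;
\item \emph{local} if $\EE(u,v)=0$ whenever $u,v\in\FF$ vanish a.e.\ outside disjoint compact sets.
\end{itemize}
The first two conditions say that the semigroup is positive, respectively sub-Markovian; see \cite{MR95,O13}. The second implies the first, by taking $a=0$.

For $F\subset I$ let $\FF_F$ consist of the elements of $\FF$ that vanish a.e.\ off $F$. An increasing sequence of closed sets $F_j$ is a \emph{nest} if $\bigcup_j\FF_{F_j}$ is dense in $\FF$. In that case $Y=\bigcup_jF_j$ has full measure. Let $\CC$ be the space of functions on $Y$ that are continuous on each $F_j$ and represent elements of $\FF$.

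\begin{definition}\label{DEFqr}
A closed form is \emph{quasi-regular} if there is a nest of compact sets for which $\CC$ is dense in $\FF$ and every function on a set of one or two points of $Y$ extends to an element of $\CC$.
\end{definition}

\begin{remark}
For semi-Dirichlet forms this is the usual notion of \cite{MOR95}. Indeed, the usual notion provides a nest of compact sets on which a dense sequence, a point separating sequence and a strictly positive $h\in\FF$ are continuous. Since $h\wedge a\in\CC$ for $a>0$, two proportional evaluations on $\CC$ must be equal. Hence evaluations at distinct points are linearly independent. Conversely, a countable separating family can be extracted from $\CC$ by the Lindel\"of property. Without the Markov property one has to ask for linear independence rather than separation; see Example~\ref{EXsharp}.
\end{remark}

If $m$ is Radon and fully supported, the form is \emph{regular} when $\FF\cap C_c(I)$ is dense in $\FF$ and uniformly dense in $C_c(I)$. A regular form is quasi-regular, since a compact exhaustion of $I$ serves as the nest.

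\subsection{Main result}

For a non-degenerate closed interval $S\subset\RR$, possibly unbounded, and $c\in L^2_{\rm loc}(S)$, put
\begin{align*}
q_S(f,g)&=\frac12\int_S(f'g'+fg)\,d\tau+\frac12\sum_{\tau\in\partial S}f(\tau)g(\tau),\\
B_c(f,g)&=\frac12\int_Sc\,(f'g-fg')\,d\tau,\\
H(c)&=\sup\Big\{\frac12\int_Sc^2f^2\,d\tau:\ f\in H^1(S),\ q_S(f,f)\le1\Big\}.
\end{align*}

\begin{definition}
A \emph{normal system} on $(I,m)$ consists of
\begin{enumerate}
\item at most countably many disjoint non-degenerate intervals $I_n=\langle a_n,b_n\rangle\subset I$, such that $m$ charges every non-empty open subinterval of each $I_n$;
\item for each $n$, a scale function $t_n$ on $I_n$ whose range $S_n$ is closed in $\RR$, a continuous $\gamma_n:I_n\to(0,\infty)$, and $c_n\in L^2_{\rm loc}(S_n)$, such that
\begin{equation}\label{EQunif}
\sup_n\,\sup_{\tau\in\RR}\Big(\int_{S_n\cap[\tau,\tau+1]}c_n^2+\int_{\{\tau\le t_n\le\tau+1\}}\gamma_n^2\,dm\Big)<\infty;
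\end{equation}
\item a finite Borel function $V$ on $T:=I\setminus\bigcup_nI_n$ with $\inf V>0$.
\end{enumerate}
\end{definition}

The \emph{domain} of the system is the space of functions $u$ such that $u=\gamma_n\cdot f_n\circ t_n$ a.e.\ on $I_n$, where $f_n\in H^1(S_n)$ and
\[
\sum_nq_{S_n}(f_n,f_n)+\int_TVu^2\,dm<\infty .
\]
By (1), $u$ determines the $f_n$. We write $g_n$ for the functions that belong to $v$.

\begin{theorem}\label{THM1}
Let $\alpha\in\RR$. Then $(\EE,\FF)$ is a quasi-regular, local, positivity preserving closed form on $L^2(I,m)$ for which $\alpha$ is admissible if and only if $\FF$ is the domain of a normal system and
\begin{equation}\label{EQnormal}
\EE_\alpha(u,v)=\sum_n\big(q_{S_n}(f_n,g_n)+B_{c_n}(f_n,g_n)\big)+\int_TVuv\,dm,\qquad u,v\in\FF.
\end{equation}
The form and $\alpha$ determine the system, up to the numbering of the intervals, additive constants in the $t_n$ (with the matching translations of the $c_n$), and changes of $c_n$ and $V$ on null sets. Moreover,
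\begin{equation}\label{EQsector}
K_\alpha^2=\sup_nH(c_n).
\end{equation}
\end{theorem}

Following \cite{LY19}, we call the $I_n$ the effective intervals. There may be none, and then the supremum in \eqref{EQsector} is $0$. Closedness of $S_n$ means that an endpoint belongs to $I_n$ exactly when $t_n$ has a finite limit there.

\subsection{Two lemmas on $H^1$}

\begin{lemma}\label{LMq}
Let $S$ be a non-degenerate closed interval.
\begin{enumerate}
\item $q_S(f,f)$ is the least value of $q_\RR(\bar f,\bar f)$ over the extensions $\bar f$ of $f$. The reproducing kernel of $(H^1(S),q_S)$ is $e^{-|\sigma-\tau|}$.
\item For a Borel measure $\mu$ on $S$ put $M=\sup_\tau\mu(S\cap[\tau,\tau+1])$. The best constant in $\int f^2d\mu\le C\,q_S(f,f)$ satisfies $\frac23M\le C\le4M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The optimal extension decays exponentially off $S$, and the kernel is checked by integration by parts. For the lower bound in (2), test with the restriction of $\exp(-\operatorname{dist}(\cdot,[\tau,\tau+1]))$. For the upper bound, sum the inequalities $\max_{[i,i+1]}\bar f^2\le2\int_i^{i+1}(\bar f^2+(\bar f')^2)$ over $i\in\mathbb Z$.
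\end{proof}

\begin{lemma}\label{LManti}
\begin{enumerate}
\item For $c\in L^2_{\rm loc}(S)$, the norm of $B_c$ on $(H^1_c(S),q_S)$ is $H(c)^{1/2}$. In particular $B_c$ determines $c$.
\item Let $B$ be a bounded antisymmetric bilinear form on $H^1(S)$ such that $B(f,g)=0$ whenever $fg=0$. Then $B=B_c$ for some $c$ with $H(c)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $q(f)=q_S(f,f)$ and let $K$ be the norm. Given $f,g$, put $r=(f^2+g^2)^{1/2}$ and $\omega=(fg'-f'g)/r$, with $\omega=0$ where $r=0$. Then $q(f)+q(g)=q(r)+\frac12\int\omega^2$. Hence
\[
2|B_c(f,g)|=\Big|\int cr\omega\Big|\le2\big(H(c)q(r)\big)^{1/2}\Big(\frac12\int\omega^2\Big)^{1/2}\le H(c)^{1/2}\big(q(f)+q(g)\big),
\]
so $K^2\le H(c)$. Conversely let $K<\infty$, $r\in H^1_c(S)$ and $X=\frac12\int c^2r^2$. Take $f=r\cos\theta$ and $g=r\sin\theta$, where $\theta'=\sigma c$ and $\sigma>0$. We get $2\sigma X\le K(q(r)+\sigma^2X)$. If $K=0$ then $X=0$. Otherwise $\sigma=1/K$ gives $X\le K^2q(r)$. Since $H^1_c(S)$ is dense in $H^1(S)$, it follows that $H(c)\le K^2$. When $H(c)<\infty$, the integral defining $B_c$ converges absolutely on $H^1(S)$ and is the continuous extension.

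(2) First let $S=\RR$. For $g\in H^1_c(\RR)$ put $\ell(g)=B(\eta,g)$, where $\eta\in H^1_c(\RR)$ equals $1$ on the support of $g$. The choice of $\eta$ does not matter. The functional $\ell$ is bounded on each $H^1_0(-R,R)$, so $\ell(g)=-\frac12\int c_0g'$ for some $c_0\in L^2_{\rm loc}(\RR)$. Thus $A=B-B_{c_0}$ satisfies $A(\eta,g)=0$ for all such pairs.

Let $\phi_i$, $i\in\mathbb Z$, be the piecewise linear hat functions of the grid $2^{-j}\mathbb Z$. Then $A(\phi_i,\phi_l)=0$ unless $|i-l|=1$. Taking $g=\phi_i$ and $\eta=\phi_{i-1}+\phi_i+\phi_{i+1}$ shows that $A(\phi_{i+1},\phi_i)$ does not depend on $i$. For the constant function $1$ we have $B_1(\phi_{i+1},\phi_i)=\frac12$. So $A=\kappa_jB_1$ on the span of the $\phi_i$, for some constant $\kappa_j$. The spans increase with $j$, and therefore $\kappa_j=\kappa$ does not depend on $j$. Piecewise linear interpolation now gives $B=B_{c_0+\kappa}$ on $H^1_c(\RR)$, and (1) extends this to $H^1(\RR)$.

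For general $S$, apply this to $(f,g)\mapsto B(f|_S,g|_S)$. Testing with $f$ supported off $S$ and $g(\tau)=\tau f(\tau)$ gives $\int cf^2=0$. So $c=0$ a.e.\ off $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM1}}

\subsubsection{Proof of necessity}
Let $Q$ and $B$ be the symmetric and antisymmetric parts of $\EE_\alpha$. Orthogonality refers to $Q$. Fix a nest as in Definition~\ref{DEFqr}. Replacing $F_j$ by the support of $m|_{F_j}$ preserves the required properties. After that, an element of $\FF$ has at most one version in $\CC$, and $\CC$ is a vector sublattice of $\FF$. We shall often use the following fact.

\begin{itemize}
\item[(U)] If $K,K'$ are disjoint compact subsets of one $F_j$, there is $\psi\in\CC$ with $\psi\ge0$, $\psi\ge1$ on $K$, and $\psi=0$ on $K'$.
\end{itemize}
To see it, fix $x\in K$ and choose, for each $y\in K'$, some $u_y\in\CC$ with $u_y(x)>0>u_y(y)$. Finitely many sets $\{u_y<0\}$ cover $K'$. The positive part of the minimum of these $u_y$ vanishes on $K'$ and is positive near $x$ in $F_j$. (If $K'$ is empty, take any non-negative element that is positive at $x$.) A multiple of a finite sum of such functions is the required $\psi$.

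\medskip
\noindent\textbf{Step 1:} Lattice operations and locality.

For Dirichlet spaces the first assertion below goes back to Ancona \cite{A76}.

\begin{lemma}\label{LMlattice}
The lattice operations are continuous on $\FF$, and $\EE(u,v)=0$ whenever $uv=0$ a.e.
\end{lemma}

\begin{proof}
The positivity condition for $u$ and $-u$ gives $Q(u^+,u^-)\le0$, so $\||u|\|\le\|u\|$. Suppose $u_i\to u\ge0$ in $\FF$. Then $|u_i|\to u$ in $L^2$ and $\limsup\||u_i|\|\le\|u\|$. Hence $|u_i|\to u$ in $\FF$, that is, $u_i^-\to0$. Continuity at an arbitrary $u$ follows from the pointwise identity
\[
(u+w)^+-u^+=(u^--w)^-+(u^++w)^--w^- .
\]

Let $w\in\CC$ and $0\le v\in\FF_{F_j}$. Take $0\le\phi\in\CC$ with $\phi\ge1$ on $F_j$. For $\epsilon>0$, the functions $(w-\epsilon\phi)^+\wedge v$ and $w^-\wedge v$ vanish off the disjoint compact sets $F_j\cap\{w\ge\epsilon\phi\}$ and $F_j\cap\{w\le0\}$. So $\EE$ vanishes on this pair. Let $\epsilon\to0$, and then let $v\to|w|$ along the nest. This gives $\EE(w^+,w^-)=0$, which extends by continuity to all $w\in\FF$. Taking $w=u-v$ settles the case $u,v\ge0$. The general case follows by splitting into positive and negative parts.
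\end{proof}

Call a Borel set $A$ \emph{invariant} if $1_A\FF\subset\FF$. By the lemma, $\EE_\alpha(1_Au,v)=\EE_\alpha(u,1_Av)$ for such $A$, and multiplication by $1_A$ is an orthogonal projection. Monotone sequences of projections converge strongly, so the invariant sets form a $\sigma$-algebra.

\medskip
\noindent\textbf{Step 2:} Point evaluations.

Let $\Lambda$ be the set of $x\in Y$ for which $u\mapsto u(x)$ is continuous on $\CC$. For $x\in\Lambda$ let $\delta_x\neq0$ be its continuous extension to $\FF$. For $x\in I\setminus\Lambda$ put $\delta_x=0$.

\begin{lemma}\label{LMdelta}
Let $x\in I$ and $u\in\FF$.
\begin{enumerate}
\item $\delta_x|u|=|\delta_xu|$.
\item If $u=0$ a.e.\ on an open neighbourhood $U$ of $x$, then $\delta_xu=0$.
\item If $\delta_xu=0$, then $u1_{<x},u1_{>x}\in\FF$ and $u=u1_{<x}+u1_{>x}$ a.e.
\item If $J\subset\Lambda$ is a Borel set, then $u(y)=\delta_yu$ for a.e.\ $y\in J$.
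\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (4) follow by approximation from $\CC$.

(2) Let $x\in\Lambda$. Choose $j$ with $x\in F_j$ and $0\le w\in\FF_{F_j}$ with $\delta_xw>0$. Take $\psi$ from (U) for $\{x\}$ and $F_j\setminus U$. Then $|u|\wedge w\wedge\psi=0$ a.e. By (1), $|\delta_xu|\wedge\delta_xw\wedge\psi(x)=0$.

(3) The elements with the stated property form a subspace $\mathcal S$. It is closed, because the two summands are orthogonal. Put $\CC_x=\{u\in\CC:u(x)=0\}$ if $x\in Y$, and $\CC_x=\CC$ otherwise. Then $\CC_x$ is dense in $\ker\delta_x$. For $x\in Y\setminus\Lambda$ this is because a discontinuous functional has dense kernel. So it suffices to treat $0\le u\in\CC_x$.

Take $v$ and $\phi$ as in the preceding proof, and put $w=(u-\epsilon\phi)^+\wedge v$. Then $0\le w\le u$, and $w$ vanishes off the compact set $K=F_j\cap\{u\ge\epsilon\phi\}$, which does not contain $x$. By (U) there is $0\le\psi\in\CC$ with $\psi\ge u$ on $K\cap(-\infty,x)$ and $\psi=0$ on $K\cap(x,\infty)$. Hence $w1_{<x}=w\wedge\psi\in\FF$, and $w\in\mathcal S$. Let $\epsilon\to0$ and then $v\to u$.
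\end{proof}

\noindent\textbf{Step 3:} The intervals and their scale functions.

For $x\in\Lambda$ let $\gamma(x)$ be the norm of $\delta_x$, and let $e_x$ be the unit vector with $\delta_xu=\gamma(x)Q(e_x,u)$. Put $R(x,y)=Q(e_x,e_y)$. By Lemma~\ref{LMdelta}(1), $Q(e_x,|e_x|)=1$. Since $\||e_x|\|\le1$, we get $e_x=|e_x|$, and hence $R\ge0$. For $x\ne y$ the two evaluations are linearly independent, so $R(x,y)<1$.

The key observation is the following, together with its mirror image.
\begin{itemize}
\item[(V)] Let $y\in I$, and let $u$ be a linear combination of vectors $e_x$ with $x\le y$. If $\delta_yu=0$, then $u=0$ a.e.\ on $I\cap[y,\infty)$.
\end{itemize}
Indeed, by Lemma~\ref{LMdelta}(3), $v=u1_{>y}$ lies in $\FF$ and $u1_{\{y\}}=0$ a.e. We have $\delta_xv=0$ for $x<y$ by part (2) of that lemma, and $\delta_yv=0$ because $|v|\le|u|$. Hence $\|v\|^2=Q(u,v)=0$.

Let $x<y<z$ with $x,z\in\Lambda$. Apply (V) to $e_x$ if $y\notin\Lambda$, and to $e_x-R(x,y)e_y$ if $y\in\Lambda$. Evaluating $\delta_z$ gives
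\begin{equation}\label{EQmult}
R(x,z)=\begin{cases}0,&y\notin\Lambda,\\ R(x,y)R(y,z),&y\in\Lambda.\end{cases}
\end{equation}
So $R(x,y)>0$ is an equivalence relation on $\Lambda$, and each class is a point or an interval. Let $I_n$ be the non-degenerate classes. By \eqref{EQmult}, on each of them there is a strictly increasing $t_n$ with
\begin{equation}\label{EQkernel}
R(x,y)=e^{-|t_n(x)-t_n(y)|},\qquad x,y\in I_n.
\end{equation}
Put $\gamma_n=\gamma|_{I_n}$ and $S_n=t_n(I_n)$.

\begin{lemma}
The functions $t_n$ and $\gamma_n$ are continuous, and $S_n$ is closed.
\end{lemma}

\begin{proof}
Let $(y_i)$ be a monotone sequence in $I_n$ with $t_n(y_i)$ bounded. It suffices to show that $y_i$ converges to some $x\in I_n$, with $t_n(y_i)\to t_n(x)$ and $\gamma(y_i)\to\gamma(x)$.

By \eqref{EQkernel}, $e_{y_i}$ converges to a unit vector $e$. Choose $j$ and $v\in\FF_{F_j}$ with $Q(e,v)\ne0$. For large $i$ we have $\delta_{y_i}v\ne0$, so $y_i\in F_j$ by Lemma~\ref{LMdelta}(2). By compactness $y_i\to x\in F_j$. For every $u\in\CC$,
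\[
u(y_i)\to u(x),\qquad u(y_i)/\gamma(y_i)\to Q(e,u).
\]
Taking $u(x)\ne0$ shows that $1/\gamma(y_i)$ has a finite limit $\kappa$. Hence $Q(e,u)=\kappa u(x)$ on $\CC$. Since $\|e\|=1$, we get $\kappa>0$, $x\in\Lambda$, $\kappa=1/\gamma(x)$ and $e=e_x$. Thus $R(x,y_i)\to1$, which gives $x\in I_n$ and $t_n(y_i)\to t_n(x)$.
\end{proof}

\noindent\textbf{Step 4:} The form on each piece.

Let $J$ be any class and $\mathcal H_J$ the closed span of $\{e_x:x\in J\}$. If $x\in J$ and $y\notin J$, then $\delta_ye_x=0$. By (V), the elements of $\mathcal H_J$ therefore vanish a.e.\ off $J$. By Lemma~\ref{LMdelta}(4), the elements of $\mathcal H_J^\perp$ vanish a.e.\ on $J$. So $J$ is invariant and $1_J\FF=\mathcal H_J$. In particular $T$ is invariant, and $\EE_\alpha$ is the direct sum of its restrictions to $T$ and to the $I_n$.

By \eqref{EQkernel} and Lemma~\ref{LMq}(1), the assignment $e_x\mapsto e^{-|\cdot-t_n(x)|}$ extends to a linear isometry $u\mapsto f_n$ of $1_{I_n}\FF$ onto $(H^1(S_n),q_{S_n})$. It satisfies $\delta_xu=\gamma_n(x)f_n(t_n(x))$. Hence $u=\gamma_n\cdot f_n\circ t_n$ a.e.\ on $I_n$. A non-zero $f_n$ cannot correspond to $u=0$, so $m$ charges every non-empty open subinterval of $I_n$. By Lemmas~\ref{LMlattice} and \ref{LManti}(2), the isometry carries $B$ to some $B_{c_n}$, and $H(c_n)\le K_\alpha^2$. Together with $(u,u)\le C\|u\|^2$ and Lemma~\ref{LMq}(2), this yields \eqref{EQunif}.

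Let $x\in T$. Either $\delta_x=0$, or $\{x\}$ is a class and $u-1_{\{x\}}u\in\ker\delta_x$ for all $u\in\FF$. In both cases $I\cap(-\infty,x]$ is invariant by Lemma~\ref{LMdelta}(3). The sets $T\cap(-\infty,x]$ with $x\in T$ generate the Borel sets of $T$, so all of these are invariant.

Define the resolvent by $\EE_\alpha(G_\alpha\phi,v)=(\phi,v)$. On $L^2(T,m)$ it commutes with all indicators, so it is multiplication by a bounded function. It is injective and $(G_\alpha\phi,\phi)\ge0$, so this function can be written as $1/V$ with $V$ finite and $\inf V>0$. Then $\EE_\alpha(u,v)=\int_TVuv\,dm$ for $u\in G_\alpha L^2(T,m)$. This range is dense both in $1_T\FF$ and in $L^2(T,Vm)$, so the two spaces coincide. We have obtained the domain and \eqref{EQnormal}.

\subsubsection{Proof of sufficiency}\label{SECsuff}
Take a normal system. By \eqref{EQunif} and Lemma~\ref{LMq}(2), its domain embeds continuously in $L^2(I,m)$, and $\sup_nH(c_n)<\infty$. The domain is a Hilbert sum, hence complete. It is dense in $L^2(I,m)$, because $V$ is finite and $m|_{I_n}$ is Radon on $I_n$. The antisymmetric part is block diagonal, so Lemma~\ref{LManti}(1) gives \eqref{EQsector}. Thus $\alpha$ is admissible. The domain is a lattice, and \eqref{EQnormal} vanishes when $uv=0$. So the form is local and positivity preserving.

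Choose a strictly positive Borel function $h\in L^2(T,Vm)$. By Lusin's theorem there are increasing compact sets $T_j\subset T$ which exhaust $T$ up to a null set and on which $h$ is continuous. Let $(I_{n,j})_j$ be increasing compact subintervals of $I_n$ that eventually contain any compact subset of $I_n$. Then
\[
F_j=T_j\cup\bigcup_{n\le j}I_{n,j}
\]
is a nest, and each $F_j$ is a finite union of disjoint compact sets. So $\CC$ contains the elements with compact support in one $I_n$, and the functions $h\chi1_T$ with $\chi$ bounded and continuous. Their span is dense in $\FF$ and interpolates at any two points. The form is therefore quasi-regular.

\subsubsection{Proof of uniqueness}\label{SECuniq}
Consider a form given by a normal system. Every Borel subset of $T$ is invariant, and so is each $I_n$. If $A$ is invariant, then $1_A$ has a continuous version on $I_n$, so it is a.e.\ constant there. Thus, up to null sets, the $I_n$ are those atoms of the invariant $\sigma$-algebra that are not carried by one point. This determines their interiors.

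On the interior of $I_n$ the reproducing kernel of $Q$ is $\gamma_n(x)\gamma_n(y)e^{-|t_n(x)-t_n(y)|}$. It determines $\gamma_n$, and $t_n$ up to a constant. Closedness of $S_n$ then decides which endpoints belong to $I_n$. Finally $c_n$ is determined by Lemma~\ref{LManti}(1), and $V$ by \eqref{EQnormal}. \qed

\subsection{Symmetrization and examples}

Hunt's hypothesis does not force a one-dimensional diffusion to be symmetrizable \cite{L21}. For the forms above, a symmetrizing measure always exists.

\begin{corollary}
In Theorem~\ref{THM1}, let $C_n$ be a primitive of $c_n$. Put $\rho=e^{-2C_n\circ t_n}$ on $I_n$ and $\rho=1$ on $T$. Then
\[
\int (G_{\alpha'}\phi)\,\psi\,\rho\,dm=\int\phi\,(G_{\alpha'}\psi)\,\rho\,dm
\]
for all $\alpha'\ge\alpha$ and all non-negative $\phi,\psi\in L^2(I,m)$.
\end{corollary}

\begin{proof}
On $T$ this is clear. By invariance and monotone convergence we may take $\phi,\psi$ bounded, with compact support in one $I_n$. For $\varrho=e^{-2C_n}$,
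\[
f'(\varrho g)'+c_n\big(f'\varrho g-f(\varrho g)'\big)=\varrho\big(f'g'-c_n(fg)'+2c_n^2fg\big).
\]
Hence $\EE_{\alpha'}(u,\rho v)$ is symmetric on $\FF_{I_{n,j}}$, a space preserved by multiplication by $\rho$. The identity therefore holds for the Lax--Milgram solution operators of these subspaces. By C\'ea's lemma their values at $\phi$ and $\psi$ converge to $G_{\alpha'}\phi$ and $G_{\alpha'}\psi$.
\end{proof}

\begin{example}\label{EXsharp}
Each of the three hypotheses in Theorem~\ref{THM1} is needed. The form $\int u''v''dx$ on $H^2(\RR)$ lacks only positivity. The form of a symmetric stable jump process lacks only locality. The form $\int u'v'dx$ on $\{u\in H^1([0,1]):u(1)=2u(0)\}$ lacks only quasi-regularity, although its domain separates points. Indeed every nest for it is eventually $[0,1]$, and the evaluations at $0$ and $1$ are proportional.
\end{example}

\begin{example}
Scale functions alone do not describe the domain. Let $I=I_1=[0,1]$, $m=dx$ and $t_1(x)=x$, and let $\gamma_1$ be positive, continuous and nowhere differentiable. Any $c_1\in L^2(0,1)$ gives a regular form. No non-zero element of its domain has bounded variation, so none is absolutely continuous with respect to any scale function on $[0,1]$.
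\end{example}

\section{When $\FF$ contains enough continuous functions}\label{SEC3}

Effective intervals may touch each other and may accumulate on a Cantor set. Nevertheless, a single function decides whether the pieces can be joined continuously.

\begin{theorem}\label{THM2}
Let $m$ be a fully supported Radon measure. A form as in Theorem~\ref{THM1} is regular if and only if $\FF$ contains a function that is continuous and strictly positive on $I$. Hence the regular, local, positivity preserving closed forms are exactly the forms \eqref{EQnormal} with this property.
\end{theorem}

\begin{proof}
Put $\CC_0=\FF\cap C_c(I)$. If the form is regular, a rapidly convergent series $\sum_i\epsilon_i|u_i|$ with suitable $u_i\in\CC_0$ is such a function. Conversely, let $\phi\in\FF$ be continuous and strictly positive.

\medskip
\noindent\textbf{First step:} $\CC_0$ is uniformly dense in $C_c(I)$.

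For $x<y$ in $I$ there is a continuous \emph{cut-off} $\chi:I\to[0,1]$, equal to $1$ to the left of $x$ and to $0$ to the right of $y$, which acts boundedly on $\FF$ by multiplication. If $(x,y)\subset T$, any continuous transition will do. Otherwise make the transition affine in $t_n$, on a compact subinterval of $(x,y)\cap(a_n,b_n)$ for some $n$.

Multiply $\phi$ by functions of the types $\chi$ and $1-\chi$. For each compact $K\subset I$ this gives $\phi_K\in\CC_0$ equal to $\phi$ on $K$. It also shows that $\CC_0$ interpolates arbitrary values at any two points. As $\CC_0$ is a vector lattice, the lattice version of the Stone--Weierstrass theorem applies.

\medskip
\noindent\textbf{Second step:} The closure $\FF'$ of $\CC_0$ equals $\FF$.

Call a bounded Borel function \emph{saturated} if it is constant on each $I_n$, and a set saturated if its indicator is. Saturated functions act boundedly on $\FF$. If a sequence of them converges boundedly and pointwise, the multiplication operators converge strongly. We claim that
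\begin{equation}\label{EQcut}
1_Lu\in\FF'\quad\text{for }u\in\CC_0\text{ and every saturated initial segment }L\text{ of }I.
\end{equation}

Suppose first that $L=I\cap(-\infty,a_n]$ with $a_n\in I\setminus I_n$. Take a cut-off $\chi$ whose transition lies inside $(a_n,b_n)$. Take $w_i\to1_{I_n}u$ in $\FF$, with $w_i$ compactly supported in $I_n$. Then $\chi(u-w_i)\in\CC_0$, and it converges to $1_Lu$. Reflection and passage to the complement settle the case $L=I\cap(-\infty,b_n)$ with $b_n\in I\setminus I_n$.

By the same symmetry, in the general non-trivial case we may assume $L=I\cap(-\infty,x]$, where $x\in I$ and $x<\sup I$. For each $y\in I$ with $y>x$ we find a saturated $\chi_y$ such that
\[
1_L\le\chi_y\le1_{(-\infty,y]},\qquad \chi_yu\in\FF' .
\]
If the Borel set $T\cap[x,y]$ is uncountable, it carries a non-atomic probability measure $\pi$. Then the continuous function $\chi_y(z)=\pi((z,\infty))$ works. (Cantor type functions serve the same purpose in \cite{LY19}.)

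If $T\cap[x,y]$ is countable, its points and the non-empty sets $I_n\cap[x,y]$ form a countable partition of $[x,y]$. There are at least two parts, since $L$ is saturated. By Sierpi\'nski's theorem \cite{S18}, a compact interval has no such partition into closed sets. So for some $n$, either $a_n\in[x,y)\setminus I_n$ or $b_n\in(x,y]\setminus I_n$. The indicator of the corresponding segment, treated above, serves as $\chi_y$. Letting $y\downarrow x$ proves \eqref{EQcut}.

The saturated sets $A$ with $1_A\FF'\subset\FF'$ form a $\sigma$-algebra. By \eqref{EQcut} it contains each $I_n$ and every Borel subset of $T$. Thus $1_A\phi\in\FF'$ for all Borel $A\subset T$ that are relatively compact in $I$. These functions span a dense subspace of $L^2(T,Vm)$.

Now let $w\in\FF$ have compact support in $I_n$. Beyond each endpoint that belongs to $I_n$, continue $w$ by the multiple of $\phi_K$ with the same value at that endpoint, where $K$ contains the endpoint. The result is some $u\in\CC_0$, and $w=1_{I_n}u\in\FF'$. Such $w$ are dense in $1_{I_n}\FF$. Hence $\FF'=\FF$.
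\end{proof}

\section{Drift and killing inside}\label{SEC4}

\subsection{Semi-Dirichlet forms}

Again $m$ is only $\sigma$-finite. With the Markov property the gauge $\gamma_n$ can be eliminated, and we obtain parameters that do not depend on $\alpha$. A \emph{diffusion system} consists of
\begin{enumerate}
\item at most countably many disjoint non-degenerate intervals $I_n\subset I$, on each of which $m$ is Radon and fully supported, and a scale function $s_n$ on each $I_n$;
\item a positive measure $k$ which is Radon on each $I_n$ and has a finite density with respect to $m$ on $T=I\setminus\bigcup_nI_n$;
\item a function $\beta$ whose restriction to each $I_n$ lies in $L^2_{\rm loc}(I_n,ds_n)$.
\end{enumerate}
Put $\lambda=\sum_nds_n$, and $Du=du/ds_n$ on $I_n$. Call an endpoint of $I_n$ \emph{absorbing} if it is not in $I_n$ and $s_n$ has a finite limit there. Let $\FF^0$ consist of the $u\in L^2(I,m+k)$ such that $u|_{I_n}$ is locally absolutely continuous with respect to $s_n$, tends to $0$ at the absorbing endpoints of $I_n$, and $Du\in L^2(\lambda)$. Set
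\begin{equation}\label{EQdrift}
\EE^0(u,v)=\frac12\int Du\,Dv\,d\lambda+\int uv\,dk,\qquad
\EE(u,v)=\EE^0(u,v)-\int\beta\,(Du)\,v\,d\lambda .
\end{equation}
Let $\DD_n$ consist of the elements of $\FF^0$ with compact support in $I_n$. Let $\DD$ be the span of $L^2(T,m+k)$ and all the $\DD_n$. The integrals in \eqref{EQdrift} converge on $\DD$.

\begin{theorem}\label{THM3}
$(\EE,\FF)$ is a quasi-regular local semi-Dirichlet form on $L^2(I,m)$ if and only if $\FF=\FF^0$ and \eqref{EQdrift} holds for a diffusion system which satisfies, for some $\alpha>0$ and $K>0$,
\begin{equation}\label{EQhardy}
\frac12\int\beta^2u^2\,d\lambda\le K^2\,\EE_\alpha(u,u),\qquad u\in\DD .
\end{equation}
The system is unique up to the numbering, additive constants in the $s_n$, and changes of $\beta$ on $\lambda$-null sets. For admissible $\alpha>0$, the infimum of the possible $K$ is the sector constant $K_\alpha$.
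\end{theorem}

\begin{lemma}\label{LMcomp}
For any diffusion system, $(\EE^0,\FF^0)$ is closed and $\DD$ is dense in it. If \eqref{EQhardy} holds, it extends to $\FF^0$, and with $\Theta=(K+\sqrt{1+K^2})^2$,
\begin{equation}\label{EQcomp}
\Theta^{-1}\EE^0_\alpha(u,u)\le\EE_\alpha(u,u)\le\Theta\,\EE^0_\alpha(u,u),\qquad u\in\FF^0 .
\end{equation}
\end{lemma}

\begin{proof}
On $I_n$ we have $|u(x)-u(y)|^2\le2|s_n(x)-s_n(y)|\,\EE^0(u,u)$. So an $\EE^0_1$-Cauchy sequence converges locally uniformly on each $I_n$, and the boundary conditions pass to the limit. Completeness follows.

For density, it suffices to approximate a bounded $u$ that vanishes off one $I_n$. The functions $u-((-\epsilon)\vee u\wedge\epsilon)$ converge to $u$ and vanish near the absorbing endpoints. Multiply them by $\chi(s_n/R)$, where $\chi\in C_c^1(\RR)$ equals $1$ near $0$. The products lie in $\DD_n$. They converge as $R\to\infty$, because $\int(D\chi(s_n/R))^2ds_n=O(1/R)$.

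For $u\in\DD$, \eqref{EQhardy} implies $\EE_\alpha(u,u)\ge0$. With the Cauchy--Schwarz inequality it gives
\[
|\EE_\alpha(u,u)-\EE^0_\alpha(u,u)|\le2K\,\EE_\alpha(u,u)^{1/2}\,\EE^0_\alpha(u,u)^{1/2}.
\]
Solving this quadratic inequality yields \eqref{EQcomp} on $\DD$. By Fatou's lemma, $u\mapsto\beta u$ is then bounded from $\FF^0$ to $L^2(\lambda)$. Both inequalities extend by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM3}]
\emph{Necessity.} Take an admissible $\alpha>0$ and the normal system of Theorem~\ref{THM1}. Fix $n$ and drop it from $t,\gamma,c,S$. Some element of $\FF$ is at least $1$ on any given compact subinterval of $I_n$. Its minimum with $1$ is again in $\FF$, so $p=(1/\gamma)\circ t^{-1}$ lies in $H^1_{\rm loc}(S)$. Define
\[
ds_n=\gamma^2\,dt,\qquad \beta=-\,(c\circ t)/\gamma^2\quad\text{on }I_n .
\]
The elements of $\FF$ with compact support in $I_n$ are then exactly the compactly supported functions that are absolutely continuous in $s_n$ with $Du\in L^2(ds_n)$. This is the space $\DD_n$.

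For $w\in\DD_n$ choose $\eta\in\DD_n$ with $0\le\eta\le1$ and $\eta=1$ on an interval containing the support of $w$. The number $\EE(\eta,w)$ does not depend on $\eta$. If $w\ge0$, then $(\eta+w)\wedge1=\eta$, so $\EE(\eta,w)\ge0$. By the Riesz theorem, $\EE(\eta,w)=\int w\,dk$ for a Radon measure $k$ on $I_n$.

Let $u,v\in\DD_n$, and regard them as functions of $\tau=t(x)$. The product rule gives
\begin{gather*}
(pu)'(pv)'-p'(puv)'=p^2u'v',\\
\big[(pu)'pv-pu(pv)'\big]-\big[p'\,puv-p(puv)'\big]=2p^2u'v .
\end{gather*}
In $\EE(u,v)-\EE(\eta,uv)$ the terms without derivatives cancel. Hence, by \eqref{EQnormal},
\[
\EE(u,v)-\int uv\,dk=\int_Sp^2\big(\tfrac12u'v'+c\,u'v\big)\,d\tau
=\int_{I_n}\big(\tfrac12Du\,Dv-\beta\,(Du)\,v\big)\,ds_n .
\]
For $A\subset T$ with $\int_AV\,dm<\infty$, the Markov condition for $2\cdot1_A$ and $a=1$ gives $\int_A(V-\alpha)\,dm\ge0$. So $k:=(V-\alpha)m$ is a positive measure on $T$. Thus \eqref{EQdrift} holds on $\DD$, which is dense in $\FF$.

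Finally, $\int_{I_n}\beta^2u^2\,ds_n=\int_{S_n}c_n^2f_n^2\,d\tau$. By \eqref{EQsector}, the inequality \eqref{EQhardy} holds exactly for $K\ge K_\alpha$. By Lemma~\ref{LMcomp}, $\FF$ and $\FF^0$ are completions of $\DD$ inside $L^2(I,m)$ for equivalent norms. So they coincide, and \eqref{EQdrift} extends to them.

\emph{Sufficiency.} By Lemma~\ref{LMcomp}, $\alpha$ is admissible. Locality is clear. For $u\in\FF^0$ and $a\ge0$ we have $u\wedge a\in\FF^0$ and
\[
\EE(u\wedge a,u-u\wedge a)=\int a\,(u-a)^+dk\ge0 .
\]
Since $\DD$ is dense, the nest constructed in \S\ref{SECsuff}, with $m+k$ in place of $Vm$, proves quasi-regularity.

\emph{Uniqueness.} As in \S\ref{SECuniq}, the form determines each $I_n$ up to a null set, and hence its interior. An endpoint lies outside $I_n$ exactly when the functions vanishing near it are dense in $1_{I_n}\FF$. The measure $k$ is read off from $\EE(\eta,w)$ on $I_n$, and from $\EE$ itself on $T$. For $u,w\in\DD_n$,
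\[
\int w\,(Du)^2ds_n=2\EE(u,uw)-\EE(u^2,w)-\int u^2w\,dk .
\]
So the form determines the measures $(Du)^2ds_n$. It therefore determines $s_n(y)-s_n(x)$, which is the supremum of $(u(y)-u(x))^2$ over $u\in\DD_n$ with $\int_x^y(Du)^2ds_n\le1$. Then \eqref{EQdrift} determines $\beta$.
\end{proof}

\subsection{Recovering the theorem of Li and Ying}

\begin{corollary}\label{CORreg}
Let $m$ be a fully supported Radon measure. The regular local semi-Dirichlet forms on $L^2(I,m)$ are exactly the forms of Theorem~\ref{THM3} for which $k$ is Radon on $I$ and no absorbing endpoint lies in $I$.
\end{corollary}

\begin{proof}
We use Theorem~\ref{THM2}. If $\FF^0$ contains a strictly positive continuous function, then $k$ is locally finite and no absorbing endpoint can lie in $I$. Conversely, assume both conditions. Construct cut-offs as in \S\ref{SEC3}, with $s_n$ in place of $t_n$. For each compact subset of $I$, a product of at most two functions of the types $\chi$ and $1-\chi$ lies in $C_c(I)$ and equals $1$ on that set. By the two conditions it belongs to $\FF^0$. A rapidly convergent series of such products is continuous and strictly positive.
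\end{proof}

By the last assertion of Theorem~\ref{THM3}, the form is symmetric exactly when $\beta=0$, and then \eqref{EQhardy} holds automatically. That no absorbing endpoint lies in $I$ is the adaptedness condition of \cite{LY19}. There the boundary condition is imposed only when $m$ is finite near the absorbing endpoint; in the other case it follows from $u\in L^2(I,m)$. So the case $\beta=0$ of Corollary~\ref{CORreg} is \cite[Theorem 4.1]{LY19}, and the case $\beta=0$, $k=0$ is \cite[Theorem 2.1]{LY19}.

\begin{example}
Condition \eqref{EQhardy} is not a smallness condition, and it depends on the sign of the drift. Let $I_1=(0,\infty)$, $m=dx$, $s_1(x)=x$, $k=0$ and $\beta(x)=\nu/x$. These are the coefficients of the Bessel process of dimension $2\nu+1$. On $\DD$,
\[
\EE(u,u)=\frac12\int(u')^2dx-\frac\nu2\int\frac{u^2}{x^2}\,dx .
\]
Dilations remove the term with $\alpha$ from \eqref{EQhardy}. By the sharp Hardy inequality, the condition is therefore equivalent to $\nu+\nu^2/K^2\le\frac14$. So the system defines a semi-Dirichlet form exactly when $\nu<\frac14$, and then $K_\alpha^2=\nu^2/(\frac14-\nu)$ for every $\alpha>0$. The form is regular on $I=(0,\infty)$. On $I=[0,\infty)$ it is quasi-regular but not regular.
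\end{example}

\begin{thebibliography}{99}

\bibitem{A76} A. Ancona, \emph{Continuit\'e des contractions dans les espaces de Dirichlet}, Lecture Notes in Math. 563, Springer, 1976, 1--26.

\bibitem{D80} E. B. Dynkin, \emph{Markov processes and random fields}, Bull. Amer. Math. Soc. (N.S.) 3 (1980), 975--999.

\bibitem{FHY10} X. Fang, P. He and J. Ying, \emph{Dirichlet forms associated with linear diffusions}, Chin. Ann. Math. Ser. B 31 (2010), 507--518.

\bibitem{F58} W. Feller, \emph{On the intrinsic form for second order differential operators}, Illinois J. Math. 2 (1958), 1--18.

\bibitem{F10} M. Fukushima, \emph{From one dimensional diffusions to symmetric Markov processes}, Stochastic Process. Appl. 120 (2010), 590--604.

\bibitem{IM74} K. It\^o and H. P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1974.

\bibitem{L21} L. Li, \emph{Hunt's hypothesis and symmetrization for general 1-dimensional diffusions}, arXiv:2107.06163.

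\bibitem{L23} L. Li, \emph{Dirichlet form approach to diffusions with discontinuous scale}, arXiv:2303.07574.

\bibitem{LSY18} L. Li, W. Sun and J. Ying, \emph{Effective intervals and regular Dirichlet subspaces}, arXiv:1805.09499.

\bibitem{LY19} L. Li and J. Ying, \emph{On symmetric one-dimensional diffusions}, arXiv:1701.02411.

\bibitem{MOR95} Z.-M. Ma, L. Overbeck and M. R\"ockner, \emph{Markov processes associated with semi-Dirichlet forms}, Osaka J. Math. 32 (1995), 97--119.

\bibitem{MR95} Z.-M. Ma and M. R\"ockner, \emph{Markov processes associated with positivity preserving coercive forms}, Canad. J. Math. 47 (1995), 817--840.

\bibitem{MV18} V. G. Maz'ya and I. E. Verbitsky, \emph{Accretivity of the general second order linear differential operator}, arXiv:1804.10326.

\bibitem{MM65} C. B. Mehr and J. A. McFadden, \emph{Certain properties of Gaussian processes and their first-passage times}, J. Roy. Statist. Soc. Ser. B 27 (1965), 505--522.

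\bibitem{O13} Y. Oshima, \emph{Semi-Dirichlet forms and Markov processes}, De Gruyter, 2013.

\bibitem{S18} W. Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. 13 (1918), 300--303.

\bibitem{SZ13} W. Sun and J. Zhang, \emph{L\'evy--Khintchine type representation of Dirichlet generators and semi-Dirichlet forms}, arXiv:1303.3552.

\end{thebibliography}

\end{document}
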